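\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\cat}{\hat{\,}}
\newcommand{\val}{\mathrm{val}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof that Finite Memory Determinacy\\ Extends to Multiplayer Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Le Roux and Pauly that derives finite memory Nash equilibria of multi-player games on finite graphs from the finite memory determinacy of their two-player threshold games. The equilibrium run comes from a single rule: at each step, every player executes one transition of the first optimal automaton in a fixed list.

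The proof also lowers the memory bound from $|A|(m+2\log k)+1$ to $\lceil |A|(m+\log k)\rceil+1$ bits.
\end{abstract}

\section{Introduction}

In synthesis, a controller is a strategy in a game on a finite graph, and one hopes to implement it as a finite automaton. A single controller facing a hostile environment gives a two-player win/lose game. Several components with their own preferences give a multi-player multi-outcome game, in which Nash equilibria take the place of winning strategies. \name{Le Roux} and \name{Pauly} \cite[Theorem 5]{LP16} connected the two settings, generalizing a result of \name{Brihaye}, \name{De Pril} and \name{Schewe} \cite{BDS}. They showed that, under suitable conditions on the preferences, a game has a finite memory Nash equilibrium as soon as the win/lose games derived from it are determined with a bounded amount of memory.

The difficulty is that a strategy which is optimal at the start may stop being optimal later, when the other players have made concessions. The original proof deals with this by an algorithm that stores a current strategy, monitors it, and replaces it when necessary. Its correctness is established through a calculus of sets of runs called guarantees.

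Our aim is to prove the theorem without this algorithm and this calculus. Each player lists all automata of the given size, and at every step she uses the first one that is optimal from her current memory content. She never resets her memory, and she does not remember which automaton she used before. The second fact accounts for the better bound in Theorem~\ref{theo:main}.

Playing the first suitable strategy in a fixed list is a classical way of merging positional winning strategies for prefix-independent conditions. It is familiar from the theory of parity games \cite{EJ,Zielonka}; see \cite{CF} for an explicit instance. There, the position in the list can only decrease along a run. Here it may also increase, and our main observation is that every increase strictly improves what the player can enforce.

\section{Background}
\label{sec:background}

The setting is that of \cite{LP16}. A \emph{game} consists of a finite directed graph $(V,E)$ without dead ends, a starting vertex $v_0$, a finite set $A$ of players, a partition of $V$ into sets $V_a$ owned by the players $a\in A$, and a preference $\prec_a$ over runs for each player. The \emph{runs} are the infinite paths from $v_0$, and the \emph{histories} are the finite ones. An infinite path is \emph{regular} if it is ultimately periodic. If a path $r$ starts at the last vertex of $h$, then $h\cat r$ denotes the two paths glued at this vertex. For a cycle $c$, we write $c^{[j]}$ for $j$ traversals of $c$. Logarithms are in base $2$.

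A \emph{strategy} of $a$ selects a successor vertex after each history ending in $V_a$. A profile of strategies, one per player, induces a run $\rho$. It is a \emph{Nash equilibrium} if no player $a$ can obtain a run $y$ with $\rho\prec_a y$ by changing only her own strategy.

A finite memory strategy is given by a finite set $S$ of memory states, an initial state, and a map $\sigma:V\times S\to V\times S$. If the play arrives at $v$ while the memory holds $M$, and $\sigma(v,M)=(w,M')$, then the memory becomes $M'$. If moreover the player owns $v$, she moves to $w$, which has to be a successor of $v$. The strategy uses $\lceil\log|S|\rceil$ bits.

We fix $m\in\mathbb N$ and call such a map with $S=\{0,1\}^m$ a \emph{machine}. A machine \emph{for} $a$ controls the vertices in $V_a$, and a machine \emph{against} $a$ controls those in $V\setminus V_a$. There are finitely many machines. For a history $h$ ending in $v$, let
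\[
R(h,\sigma,M):=\{h\cat r \mid r \text{ is an infinite path from } v \text{ compatible with } \sigma \text{ started at } (v,M)\}.
\]

\begin{observation}\label{obs:machines}\hfill
\begin{enumerate}
\item If $\sigma$ is a machine for $a$ and $\tau$ is a machine against $a$, then $R(h,\sigma,M)$ and $R(h,\tau,M')$ have exactly one run in common, and this run is regular.
\item For every machine $\sigma$ and all $M,M'$ there is a machine $\sigma'$, controlling the same vertices, such that $R(h,\sigma',M')=R(h,\sigma,M)$ for all $h$.
\end{enumerate}
\end{observation}
\begin{proof}
When $\sigma$ plays against $\tau$, the triple formed by the vertex and the two memory contents determines the next such triple, and there are finitely many triples. For the second claim, exchange the names of $M$ and $M'$ in $\sigma$.
\end{proof}

All preferences will be \emph{strict weak orders}. This means that the relation $\preceq$, defined by $x\preceq y$ iff $\neg(y\prec x)$, is total and transitive. In particular, a chain of $\preceq$-inequalities is strict as soon as one of its links is strict.

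\begin{definition}[Threshold games]
Let $a$ be a player, $h$ a history, and $x$ a run extending $h$. In the \emph{threshold game} $(a,h,x)$, the play continues from $h$, with $a$ facing the coalition of all other players. Player $a$ wins if the resulting run $y$ satisfies $x\prec_a y$, and the coalition wins if $y\preceq_a x$. This game is \emph{determined with $m$ bits} if one side has a winning strategy given by a machine started at the last vertex of $h$.
\end{definition}

These are the one-vs-all threshold games of the future games in \cite{LP16}. By Observation~\ref{obs:machines}.2, the winning machine may be assumed to start with memory $0^m$.

\begin{definition}[Conditions on preferences]
A preference $\prec$ is \emph{automatic-piecewise prefix-linear with $k$ pieces} if the histories can be partitioned into at most $k$ \emph{pieces} such that:
\begin{itemize}
\item the piece of $h$ determines the last vertex of $h$;
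\item the piece of $hv$ is determined by $v$ and the piece of $h$, so that a finite automaton computes it;
\item if $h$ and $h'$ lie in the same piece, then $h\cat r\prec h\cat r'\Leftrightarrow h'\cat r\prec h'\cat r'$ for all infinite paths $r,r'$ from their last vertex.
\end{itemize}
It is moreover \emph{Mont} if, whenever $h_0,h_1,\dots$ are longer and longer prefixes of a run $\rho$, all in one piece, and $h_0\cat r$ is a regular run,
\[
\big(\forall j\quad h_j\cat r\prec h_{j+1}\cat r\big)\ \Longrightarrow\ h_0\cat r\prec\rho .
\]
It is \emph{regular-Mont} if this holds at least when $h_j=h_0\cat c^{[j]}$ for some cycle $c$ and all $j$.
\end{definition}

Different players may use different partitions.

\section{The transfer theorem}
\label{sec:main}

We state the theorem and outline the argument, then give two lemmata and the proof.

\begin{theorem}\label{theo:main}
Suppose that a game on a finite graph, with set of players $A$, satisfies the following.
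\begin{enumerate}
\item Each $\prec_a$ is a strict weak order that is automatic-piecewise prefix-linear with $k$ pieces, and Mont (or just regular-Mont).
\item Every threshold game $(a,h,x)$ is determined with $m$ bits.
\end{enumerate}
Then there is a Nash equilibrium in which each strategy uses at most $\lceil |A|(m+\log k)\rceil+1$ bits of memory.
\end{theorem}

This never exceeds the bound $|A|(m+2\log k)+1$ of \cite{LP16}: the two agree for $k=1$, and otherwise $|A|\log k\geq 1$ absorbs the rounding.

The hypotheses of the theorem are in force for the rest of this section. Lemma~\ref{lem:value} gives each player a value at each history, which she can secure and to which the others can hold her. Lemma~\ref{lem:run} shows that our rule produces a run that every player likes at least as much as all her values along it. The threat of being held to her value then deters any player from leaving this run.

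\begin{lemma}\label{lem:value}
For each player $a$ and each of her pieces $H$, there are a machine $\sigma_a^H$ for $a$, a machine $\tau_a^H$ against $a$, and a regular path $r_a^H$ such that, for all $h\in H$,
\[
y\ \preceq_a\ h\cat r_a^H\ \preceq_a\ x
\qquad\text{for all } y\in R(h,\tau_a^H,0^m)\text{ and } x\in R(h,\sigma_a^H,0^m).
\]
\end{lemma}
\begin{proof}
By prefix-linearity within $H$, it suffices to treat one $h\in H$. Say that a machine \emph{wins} $x$ if it wins the game $(a,h,x)$ when started with $0^m$. Among the runs extending $h$, a machine for $a$ wins a downward closed set, and a machine against $a$ wins an upward closed set. As $\preceq_a$ is total, the sets of each kind form a chain under inclusion. There are finitely many machines, so we can pick $\sigma_a^H$ and $\tau_a^H$ with the largest sets of their kind. By determinacy, every run extending $h$ is won by one of these two.

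A run $x\in R(h,\sigma_a^H,0^m)$ is not won by $\sigma_a^H$, because $x\prec_a x$ is false. So it is won by $\tau_a^H$, that is, $y\preceq_a x$ for all $y\in R(h,\tau_a^H,0^m)$. Let $h\cat r_a^H$ be the regular run common to the two sets (Observation~\ref{obs:machines}.1). Taking it first as $x$ and then as $y$ gives the claim.
\end{proof}

\begin{definition}[Value and optimality]
For $h\in H$, the \emph{value} of $h$ for $a$ is the run $\val_a(h):=h\cat r_a^H$. A machine $\sigma$ for $a$ is \emph{optimal at} $(h,M)$ if $\val_a(h)\preceq_a x$ for all $x\in R(h,\sigma,M)$.
\end{definition}

By prefix-linearity, optimality depends on $h$ only through its piece. By Lemma~\ref{lem:value} and Observation~\ref{obs:machines}.2, there is an optimal machine at every pair $(h,M)$.

Fix a linear order on the machines for each player. We define a run $\rho=v_0v_1\ldots$, with prefixes $h_n:=v_0\ldots v_n$, together with memory contents $M_{a,n}$, where $M_{a,0}:=0^m$.

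\begin{quote}
\textbf{Rule.} At step $n$, each player $a$ takes the first machine $\sigma_{a,n}$ that is optimal at $(h_n,M_{a,n})$, and computes $(w_a,M_{a,n+1}):=\sigma_{a,n}(v_n,M_{a,n})$. The next vertex $v_{n+1}$ is the proposal $w_a$ of the owner of $v_n$.
\end{quote}

Let the \emph{configuration} $C_n$ record, for each player $a$, her piece of $h_n$ and the content $M_{a,n}$. There are at most $(k2^m)^{|A|}$ configurations. Moreover $C_n$ determines $v_n$ and all $\sigma_{a,n}$, and therefore also $v_{n+1}$ and $C_{n+1}$.

\begin{lemma}\label{lem:run}
For all $a\in A$ and $n\in\mathbb N$ we have $\val_a(h_n)\preceq_a\rho$.
\end{lemma}
\begin{proof}
We fix $a$ and drop it from the notation. Step $n$ agrees with $\sigma_n$, so the set $Y:=R(h_{n+1},\sigma_n,M_{n+1})$ is contained in $R(h_n,\sigma_n,M_n)$. By optimality, $\val(h_n)\preceq y$ for all $y\in Y$.

By Observation~\ref{obs:machines}.1, the set $Y$ meets $R(h_{n+1},\tau^{H},0^m)$, where $H$ is the piece of $h_{n+1}$. So some $y\in Y$ satisfies $y\preceq\val(h_{n+1})$, and hence
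\begin{equation}\label{eq:weak}
\val(h_n)\preceq\val(h_{n+1}).
\end{equation}
If $\sigma_n<\sigma_{n+1}$, then by the rule $\sigma_n$ is not optimal at $(h_{n+1},M_{n+1})$. This says that some $y\in Y$ satisfies $y\prec\val(h_{n+1})$. Hence
\begin{equation}\label{eq:strict}
\sigma_n<\sigma_{n+1}\ \Longrightarrow\ \val(h_n)\prec\val(h_{n+1}).
\end{equation}

Each configuration determines the next, so there are $\ell$ and $p\geq1$ with $C_{n+p}=C_n$ for all $n\geq\ell$. By \eqref{eq:weak} it suffices to prove the lemma for $n\geq\ell$. For such an $n$, the sequence $\sigma_n,\sigma_{n+1},\dots$ has period $p$.

If this sequence is constant, then $\rho\in R(h_n,\sigma_n,M_n)$, and $\val(h_n)\preceq\rho$ by optimality.

Otherwise it increases somewhere in each period. By \eqref{eq:weak} and \eqref{eq:strict}, the values $\val(h_{n+jp})$ then increase strictly with $j$. The histories $h_{n+jp}$ equal $h_n\cat c^{[j]}$ for the cycle $c:=v_n\ldots v_{n+p}$. They lie in one piece $K$, so their values are $h_n\cat c^{[j]}\cat r^K$. The regular-Mont condition now gives $\val(h_n)\prec\rho$.
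\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Every player follows $\rho$ as long as the history is a prefix of $\rho$. Suppose that the play leaves $\rho$ right after $h_n$. Let $b$ be the owner of $v_n$, and let $H$ be her piece of $h_n$. From then on, all players other than $b$ obey $\tau_b^H$, regarded as started at $(v_n,0^m)$.

This profile induces $\rho$. Suppose that $b$ alone changes her strategy and obtains a run $y\neq\rho$. The longest common prefix $h_n$ of $y$ and $\rho$ ends in $V_b$, so $y\in R(h_n,\tau_b^H,0^m)$ for her piece $H$ of $h_n$. Lemmata~\ref{lem:value} and~\ref{lem:run} give
\[
y\ \preceq_b\ \val_b(h_n)\ \preceq_b\ \rho .
\]
Thus the profile is a Nash equilibrium.

To implement her strategy, player $a$ uses an initial state, the configurations, and the triples $(b,H,M)$ where $b\neq a$, $H$ is a piece of $b$, and $M\in\{0,1\}^m$.
\begin{itemize}
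\item After reading $h_n$ she holds $C_n$, which provides $v_n$, $v_{n+1}$ and $C_{n+1}$.
\item If she then arrives at $w\neq v_{n+1}$, she reads $b$ and $H$ off $C_n$. She feeds $v_n$ and then $w$ to $\tau_b^H$, starting from $0^m$, adopts its proposal at $w$, and stores $(b,H,M)$ with the resulting content $M$.
\item From then on she runs $\tau_b^H$ on the third component.
\end{itemize}
The case $b=a$ does not occur while she uses this strategy, so there she may make any legal moves.

If $k=1$, all histories end in $v_0$, so there is only one run and no memory is needed. Otherwise $s:=k2^m\geq2$, whence $1+(|A|-1)s\leq|A|s\leq s^{|A|}$. The number of states is therefore at most
\[
1+s^{|A|}+(|A|-1)s\ \leq\ 2s^{|A|},
\]
and $\lceil|A|(m+\log k)\rceil+1$ bits suffice.
\end{proof}

\section{Discussion}

\subsubsection*{Comparison to previous work}
The overall plan, in which all players secure their values and deviators are punished, is that of \cite{LP16}. It was used before in \cite{BDS}, by \name{Gr\"adel} and \name{Ummels} \cite{GU}, and by \name{Thuijsman} and \name{Raghavan} \cite{TR}. Lemma~\ref{lem:value} is not new either. It condenses \cite[Lemmata 9--11]{LP16}, and the idea of exploiting the finite number of machines comes from there. So does the idea of applying the Mont condition to an increasing sequence of values.

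The simplification concerns the core of the original proof, namely Definition 6, Lemma 8, Algorithm 1 and Lemma 12 of \cite{LP16}. These set up the guarantees, describe how they behave under extension of histories, build the switching strategy, and verify it by cutting a run at its switching times and chaining inclusions between guarantees. All of this is replaced by the rule and Lemma~\ref{lem:run}, which rests on the two one-step inequalities \eqref{eq:weak} and \eqref{eq:strict}. Resets become unnecessary because every memory content is a good starting point for some machine. The stored index becomes unnecessary because the machine is a function of the piece and the content.

The journal version \cite{LP18} weakens piecewise prefix-linearity to the assumption that optimality is decided by a finite automaton, and gives a memory bound in terms of other parameters. Its proof also goes through guarantees and the construction of a subgame-optimal strategy. We do not treat that variant. In stochastic games with prefix-independent objectives, strategies are repaired where they become suboptimal by \name{Gimbert} and \name{Horn} \cite{GH} and by \name{Chatterjee} and \name{Doyen} \cite{CD}. These constructions are closer to the switching of \cite{LP16} than to our rule.

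\subsubsection*{On the order of the machines}
Any linear order will do, but the rule cannot be relaxed to an arbitrary choice of an optimal machine.

\begin{example}
A single player starts at a vertex $u$, where she can stay or move to an absorbing vertex $w$. She only cares about reaching $w$. Let $m=1$. For $i\in\{0,1\}$, let $\alpha_i$ be a machine that, at $u$, stays and flips its bit if the bit is $i$, and moves to $w$ otherwise. Both machines are optimal at every pair $(h,M)$. Yet using $\alpha_i$ whenever the bit is $i$ produces the run $u^\omega$.
\end{example}

\subsubsection*{On the Mont condition}
We have used the same pieces for prefix-linearity and for the Mont condition. The theorem remains true, with the same bound, if the Mont condition refers to the pieces of some other finite automaton. Indeed, the states of that automaton along the regular run $\rho$ are ultimately periodic. In Lemma~\ref{lem:run} we can thus choose $\ell$ and $p$ so that these states repeat as well, and neither number enters the memory count.

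\subsubsection*{On the memory bound}
If all players share one partition, a configuration contains a single piece, so there are at most $k2^{m|A|}$ configurations. The piece also identifies the deviator, so $k2^m$ states suffice for punishing. Then $|A|m+\lceil\log k\rceil+2$ bits are enough.

\begin{thebibliography}{10}

\bibitem{BDS}
T.~Brihaye, J.~De Pril \& S.~Schewe (2013): \emph{Multiplayer Cost Games with Simple Nash Equilibria}. In: LFCS 2013. arXiv:1210.3548.

\bibitem{CD}
K.~Chatterjee \& L.~Doyen (2016): \emph{Perfect-Information Stochastic Games with Generalized Mean-Payoff Objectives}. In: LICS 2016. arXiv:1604.06376.

\bibitem{CF}
K.~Chatterjee \& N.~Fijalkow (2013): \emph{Infinite-state games with finitary conditions}. In: CSL 2013. arXiv:1301.2661.

\bibitem{EJ}
E.~A.~Emerson \& C.~S.~Jutla (1991): \emph{Tree automata, mu-calculus and determinacy}. In: FOCS 1991, pp.~368--377.

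\bibitem{GH}
H.~Gimbert \& F.~Horn (2008): \emph{Optimal Strategies in Perfect-Information Stochastic Games with Tail Winning Conditions}. arXiv:0811.3978.

\bibitem{GU}
E.~Gr\"adel \& M.~Ummels (2008): \emph{Solution Concepts and Algorithms for Infinite Multiplayer Games}. In: New Perspectives on Games and Interaction, Amsterdam University Press.

\bibitem{LP16}
S.~Le Roux \& A.~Pauly (2016): \emph{Extending Finite Memory Determinacy to Multiplayer Games}. In: SR 2016, EPTCS 218, pp.~27--40. arXiv:1607.03356.

\bibitem{LP18}
S.~Le Roux \& A.~Pauly (2018): \emph{Extending finite-memory determinacy to multi-player games}. Information and Computation 261, pp.~676--694. arXiv:1602.08912.

\bibitem{TR}
F.~Thuijsman \& T.~E.~S.~Raghavan (1997): \emph{Perfect information stochastic games and related classes}. International Journal of Game Theory 26, pp.~403--408.

\bibitem{Zielonka}
W.~Zielonka (1998): \emph{Infinite games on finitely coloured graphs with applications to automata on infinite trees}. Theoretical Computer Science 200, pp.~135--183.

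\end{thebibliography}

\end{document}
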